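\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\E}{\mathbb{E}^{\mathbb{P}}}
\newcommand{\PL}{\mathcal{P}_L}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Jsub}{\underline{\mathcal{J}}_L}
\newcommand{\Jsup}{\overline{\mathcal{J}}_L}
\newcommand{\dback}{\overleftarrow{d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{Step #1.}}}

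\title{A short proof of comparison for semicontinuous\\
viscosity solutions of path-dependent PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Ren and Rosestolato for
semicontinuous viscosity sub- and supersolutions of fully nonlinear, possibly
degenerate, path-dependent PDEs. Maximizing a subsolution over the paths that
stay in a thin tube and end at a given point produces a subsolution in finite
dimension. A polynomial barrier then carries the comparison to the terminal time.
The only substantial results quoted are Doob's inequality and the
finite-dimensional Crandall--Ishii lemma. The proof also works with the uniform
norm in place of the $L^p$ norm.
\end{abstract}

\section{Introduction}

We are concerned with comparison for the path-dependent equation
\begin{equation}\label{ppde}
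-\partial_t u(t,\omega)
-G\big(t,\omega,\partial_\omega u(t,\omega),\partial^2_{\omega\omega}u(t,\omega)\big)=0,
\qquad 0\le t<T,
\end{equation}
where $\omega$ ranges over the continuous paths in $\R^m$ issued from $0$ and the
derivatives are those of Dupire \cite{Dupire}. In the viscosity theory started by
Ekren, Keller, Touzi and Zhang \cite{EKTZ}, a test function touches $u$ in the
sense of an optimal stopping problem under a nonlinear expectation. Ren and
Rosestolato \cite{RR} randomized the stopping time and obtained a comparison
theorem for bounded sub- and supersolutions that are only semicontinuous, with
respect to an $L^p$-type pseudo-metric $\dback_p$ \cite[Theorem~6.9]{RR}. This is
the theorem that we reprove. The other results of \cite{RR} are neither used nor
reproved. In particular this applies to the stability theorem, whose statement
needs an extra hypothesis (see the Appendix).

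The proof in \cite{RR} has two layers. The first solves an optimal stopping
problem with semicontinuous reward, by weak compactness, measurable selection and
dynamic programming, and then uses sup-convolution to reduce to uniformly
continuous functions. The second is comparison for such functions
\cite[Theorem~6.3]{RR}, for which the reader is asked to adapt the work of Ren,
Touzi and Zhang \cite{RTZ}. That work rests on a further regularization, over
paths and time changes, which is estimated along step paths whose jumps are
controlled in terms of the penalization parameter. A different line of work uses
pointwise tangency and smooth gauge functions on the path space
\cite{CR,Zhou,CGRR,TZ}. It allows more general coefficients, but its comparison
theorems for nonlinear equations require continuous solutions. For example,
\cite[Theorem~4.1]{TZ} assumes that they are locally Lipschitz in the path.

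We replace both layers by the following three steps.
\begin{enumerate}
\item Near an almost maximum, an upper semicontinuous function of the path has a
small jet (Lemma~\ref{lem:var}). The point is found by a deterministic iteration.
\item Hence the upper envelope of a subsolution over the paths that stay in a tube
and end at $(t,x)$ is an ordinary viscosity subsolution in $(t,x)$, up to an error
that vanishes with the width of the tube (Proposition~\ref{prop:env}).
\item The finite-dimensional maximum principle moves the difference of the
envelopes forward by a time $h$. Confinement to the tube costs only $O(h^2)$, so
we can recenter the tube and repeat until time $T$.
\end{enumerate}
No optimal stopping problem is solved and no convolution is needed. The result
(Theorem~\ref{thm:main}) contains the theorem of Ren and Rosestolato
(Corollary~\ref{cor:RR}). It also covers the uniform pseudo-metric $d_\infty$,
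which is pointed out in \cite{RTZ} as beyond the method of that paper.

Several ingredients have precedents. Taking a partial supremum to reach finite
dimension goes back to Lions \cite{Lions}. It is used, with penalties, for
path-dependent equations in \cite{RTZ}, the closest earlier work, and in
\cite{Zhou}. Freezing the path on small cylinders is a device of \cite{EKTZ,ETZ}.
Lemma~\ref{lem:var} is a variant of the Borwein--Preiss principle \cite{BP}, run
along successive extensions of a path as in \cite{Peng,Zhou}. Our contribution is
to use constraints where earlier proofs use penalties on the past: a tube in the
envelopes, and shrinking balls in the variational principle. All our test
functions are then polynomials in the current time and position.

Sections~\ref{sec:not} and~\ref{sec:def} recall the setting of \cite{RR}.
Section~\ref{sec:comp} states the comparison result. Section~\ref{sec:var}
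contains the variational lemma, and Section~\ref{sec:proof} the remaining two
steps. The Appendix is independent of the proof.

\section{Notations}\label{sec:not}

\paragraph{Canonical space.}
Fix $m\ge1$ and $T>0$. Let $\Omega=\{\omega\in C([0,T],\R^m):\omega_0=0\}$ and
$\Theta=[0,T]\times\Omega$. We write $\theta=(t,\omega)$, $\theta'=(t',\omega')$,
$\theta_n=(t_n,\omega^n)$, and set
\[
\|\omega\|_t=\max_{s\le t}|\omega_s|,\qquad
d_\infty(\theta,\theta')=|t-t'|+\|\omega_{t\wedge\cdot}-\omega'_{t'\wedge\cdot}\|_T,\qquad
\pi(\theta)=(t,\omega_t)\in\R^{1+m}.
\]
The pseudo-metric space $(\Theta,d_\infty)$ is complete, and $\pi$ is continuous.
Vectors carry the Euclidean norm. On the space $\Sm$ of symmetric matrices,
$|\cdot|$ may be read as the operator norm or as the largest modulus of an entry.
For $1\le p<\infty$, with paths extended by $0$ to negative times,
\[
\dback_p(\theta,\theta')=|t-t'|+|\omega_t-\omega'_{t'}|
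+\Big(\int_0^T|\omega_{t-s}-\omega'_{t'-s}|^p\,ds\Big)^{1/p}.
\]

\paragraph{Shifted functions.}
For $b\in\Omega$, the path $\omega\otimes_t b$ equals $\omega$ on $[0,t]$ and
$\omega_t+b_{\cdot-t}$ on $[t,T]$. For $f\colon\Theta\to\R$ and $0\le s\le T-t$, put
$f^\theta(s,b)=f(t+s,\omega\otimes_t b)$.

\paragraph{Probability space.}
Let $(\T,\B,\A,\M,\Q)$ be the coordinates on
$[0,T]\times\Omega^3\times C([0,T],\Sm)$. We use the smallest filtration for which
$\T$ is a stopping time and the four processes are adapted. For a fixed $L>0$, let
$\PL$ be the set of probabilities under which $\B=\A+\M$, the process $\M$ is a
square-integrable martingale with $\langle\M\rangle=\Q$, and $\A,\Q$ are
absolutely continuous with $|\dot\A|,|\dot\Q|\le L$.

We need one estimate. There is $c=c(L,m,T)$ such that, for all
$\mathbb P\in\PL$ and all stopping times $\sigma\le T$,
\begin{equation}\label{doob}
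\big|\E[(\sigma,\B_\sigma)]\big|+\E\big[(\sigma+\|\B\|_\sigma)^2\big]\le c\,\E[\sigma].
\end{equation}
Indeed, $\|\A\|_\sigma\le L\sigma$, $\sigma^2\le T\sigma$ and $\E[\M_\sigma]=0$,
while Doob's inequality gives
$\E[\|\M\|_\sigma^2]\le4\,\E[\operatorname{Tr}\Q_\sigma]\le4mL\,\E[\sigma]$.

\section{Definition of \texorpdfstring{$\PL$}{PL}-viscosity solution}\label{sec:def}

For $(\alpha,\beta,\gamma)\in\R\times\R^m\times\Sm$ and $0<\delta\le T$, let
\[
\varphi^{\alpha,\beta,\gamma}(s,b)=\alpha s+\langle\beta,b_s\rangle
+\tfrac12\langle\gamma b_s,b_s\rangle,\qquad
\sigma_\delta=\T\wedge\inf\{s:s+\|\B\|_s\ge\delta\}.
\]
Let $u$ be $d_\infty$-upper semicontinuous (u.s.c.) and $t<T$. The subjet
$\Jsub u(\theta)$ consists of the triples $(\alpha,\beta,\gamma)$ for which
\[
u(\theta)=\sup_{\mathbb P\in\PL}
\E\big[(u^\theta-\varphi^{\alpha,\beta,\gamma})(\sigma_\delta,\B)\big]
\quad\text{for some }\delta\in(0,T-t].
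\]
The inequality $\le$ always holds, since $\PL$ contains measures with $\T=0$. For
a $d_\infty$-lower semicontinuous (l.s.c.) function $v$, the superjet is
$\Jsup v(\theta)=-\Jsub(-v)(\theta)$.

\begin{definition}[\cite{RR}]
A bounded $d_\infty$-u.s.c.\ function $u$ is a $\PL$-viscosity subsolution of
\eqref{ppde} if $-\alpha-G(\theta,\beta,\gamma)\le0$ whenever $t<T$ and
$(\alpha,\beta,\gamma)\in\Jsub u(\theta)$. A bounded $d_\infty$-l.s.c.\ function
$v$ is a $\PL$-viscosity supersolution if $-\alpha-G(\theta,\beta,\gamma)\ge0$
whenever $t<T$ and $(\alpha,\beta,\gamma)\in\Jsup v(\theta)$.
\end{definition}

\section{Comparison result for semicontinuous solutions}\label{sec:comp}

To treat $\dback_p$ and $d_\infty$ together, let $d$ be any pseudo-metric on
$\Theta$ such that, for all $t,\omega,\omega'$,
\begin{equation}\label{metric}
d\big((t,\omega),(t,\omega')\big)\le\|\omega-\omega'\|_t
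\qquad\text{and}\qquad
\lim_{s\to t}d\big((s,\omega),(t,\omega)\big)=0 .
\end{equation}
Both $d_\infty$ and $\dback_p/(1+T^{1/p})$ satisfy \eqref{metric}. The second
property comes from the uniform continuity of the single path $\omega$.

\begin{assumption}\label{ass:G}
The function $G\colon\Theta\times\R^m\times\Sm\to\R$ has the following properties.
\begin{enumerate}
\item[(i)] $G(\theta,\beta,\gamma)\le G(\theta,\beta,\gamma')$ if $\gamma\le\gamma'$.
\item[(ii)] There are $\ell>0$ and a nondecreasing
$\rho\colon[0,\infty)\to[0,\infty]$ with $\rho(0+)=0$ such that
\[
|G(\theta,\beta,\gamma)-G(\theta',\beta',\gamma')|
\le\rho\big(d(\theta,\theta')\big)+\ell\big(|\beta-\beta'|+|\gamma-\gamma'|\big).
\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Under \eqref{metric} and Assumption~\ref{ass:G}, let $u$ be a bounded
$\PL$-viscosity subsolution and $v$ a bounded $\PL$-viscosity supersolution of
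\eqref{ppde}. Put
\[
\mu(a)=\sup\big\{u(\theta)-v(\theta'):\ \zeta\in\Omega,\
d(\theta,(T,\zeta))\le a,\ d(\theta',(T,\zeta))\le a\big\}.
\]
If $\lim_{a\downarrow0}\mu(a)\le0$, then $u\le v$ on $\Theta$.
\end{theorem}

Here is \cite[Theorem~6.9]{RR}, with its Assumptions~6.2 and~6.4 written out.

\begin{corollary}\label{cor:RR}
Let $1\le p<\infty$. Suppose that $G$ is nondecreasing in $\gamma$, $L$-Lipschitz
in $(\beta,\gamma)$, and $\dback_p$-uniformly continuous in $\theta$, uniformly in
$(\beta,\gamma)$. Let $u$ be a bounded $\dback_p$-u.s.c.\ $\PL$-viscosity
subsolution and $v$ a bounded $\dback_p$-l.s.c.\ $\PL$-viscosity supersolution.
Suppose that there are $C_1,\delta_1>0$ such that, for $w=u$ and for $w=v$,
\[
|w(\theta)-w(T,\zeta)|\le C_1\dback_p(\theta,(T,\zeta))
\quad\text{whenever}\quad\dback_p(\theta,(T,\zeta))\le\delta_1 .
\]
If $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $\Theta$.
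\end{corollary}

\begin{proof}
Take $d=\dback_p/(1+T^{1/p})$ and $\ell=L$ in Theorem~\ref{thm:main}. For small $a$
we have $\mu(a)\le2C_1(1+T^{1/p})a$.
\end{proof}

\section{A variational lemma}\label{sec:var}

Let $K_\e(\theta)$ be the set of extensions of $\theta$ whose added graph stays
within distance $\e$ of $\pi(\theta)$:
\[
K_\e(\theta)=\big\{\theta':\ t'\ge t,\ \ \omega'=\omega\text{ on }[0,t],\ \
|(s,\omega'_s)-\pi(\theta)|\le\e\text{ for all }s\in[t,t']\big\}.
\]
This set is $d_\infty$-closed, and its points are within $d_\infty$-distance $2\e$
of $\theta$. To nest two such sets it is enough to control an endpoint:
\begin{equation}\label{nest}
\theta'\in K_\e(\theta),\quad|\pi(\theta')-\pi(\theta)|\le\e/2
\qquad\Longrightarrow\qquad K_{\e/2}(\theta')\subset K_\e(\theta).
\end{equation}

\begin{lemma}\label{lem:var}
Let $f\colon\Theta\to\R$ be $d_\infty$-u.s.c., $\theta_0\in\Theta$ and
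$0<\e<1\wedge(T-t_0)$. If $f\le f(\theta_0)+\e^3$ on $K_\e(\theta_0)$, then there
is $\hat\theta\in K_\e(\theta_0)$ such that $(64c\e,0,0)\in\Jsub f(\hat\theta)$.
\end{lemma}

\begin{proof}
\step{1} Let $\e_n=2^{-n}\e$ and $f_0=f$. We construct $f_n$ and $\theta_n$ such
that, with $z_n=\pi(\theta_n)$, $a_n=f_n(\theta_n)$ and $K^n=K_{\e_n}(\theta_n)$,
\begin{equation}\label{induction}
f_n\le a_n+\e_n^3\quad\text{on }K^n.
\end{equation}
For $n=0$ this is the hypothesis. Given \eqref{induction}, put
$f_{n+1}=f_n-16\e_n|\pi-z_n|^2$. Since $f_{n+1}(\theta_n)=a_n$, we can choose
$\theta_{n+1}\in K^n$ with
\[
a_{n+1}=f_{n+1}(\theta_{n+1})\ge\max\Big\{a_n,\ \sup_{K^n}f_{n+1}-\e_{n+1}^3\Big\}.
\]
Then $a_n\le a_{n+1}\le a_n+\e_n^3-16\e_n|z_{n+1}-z_n|^2$, so
$|z_{n+1}-z_n|\le\e_n/4$. By \eqref{nest} we have $K^{n+1}\subset K^n$, which gives
\eqref{induction} for $n+1$.

\step{2} The closed sets $K^n$ decrease and their diameters tend to $0$. So
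$\theta_n$ converges to a point $\hat\theta\in\bigcap_nK^n$, and
$\hat z=\pi(\hat\theta)$ satisfies
$|\hat z-z_n|\le\sum_{k\ge n}\e_k/4=\e_n/2$. The functions $f_n$ decrease to
$g=f-R\circ\pi$, where $R(z)=\sum_n16\e_n|z-z_n|^2$. Expanding the squares,
\begin{equation}\label{quadratic}
R(\hat z+y)=R(\hat z)+\langle q,y\rangle+32\e|y|^2,
\qquad\text{with }|q|\le16\textstyle\sum_n\e_n^2\le64\e .
\end{equation}
For $k\ge n$ we have $f_n(\theta_k)\ge a_k$, and $(a_k)$ is nondecreasing. Upper
semicontinuity gives $f_n(\hat\theta)\ge\sup_ka_k$ for every $n$, hence
$g(\hat\theta)\ge\sup_ka_k$.

Given $0<\eta\le\e/2$, choose $n$ with $\e_n/4<\eta\le\e_n/2$. Then
$K_\eta(\hat\theta)\subset K^n$ by \eqref{nest}, and \eqref{induction} yields
\begin{equation}\label{cubic}
g\le f_n\le a_n+\e_n^3\le g(\hat\theta)+64\eta^3\quad\text{on }K_\eta(\hat\theta).
\end{equation}

\step{3} Let $\delta=\e/2$, and note that $\hat t+\delta\le t_0+\e<T$. If
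$\eta=s+\|b\|_s\le\delta$, the extension of $\hat\theta$ by $(s,b)$ lies in
$K_\eta(\hat\theta)$, and $64\eta^3\le32\e\eta^2$. Thus \eqref{quadratic} and
\eqref{cubic} give
\[
f^{\hat\theta}(s,b)\le f(\hat\theta)+\langle q,(s,b_s)\rangle+64\e\,(s+\|b\|_s)^2,
\]
the case $\eta=0$ being trivial. Substitute $(s,b)=(\sigma_\delta,\B)$. By
\eqref{doob}, for every $\mathbb P\in\PL$,
\[
\E\big[f^{\hat\theta}(\sigma_\delta,\B)-64c\e\,\sigma_\delta\big]\le f(\hat\theta).
\qedhere
\]
\end{proof}

\section{Reduction to finite dimension and proof of comparison}\label{sec:proof}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and
$|u|,|v|\le C$. Fix $r\in(0,1]$ so small that $\lambda=\rho(4r)$ is finite. For
$\zeta\in\Omega$, consider the tube
\[
D_\zeta=\{(t,x)\in[0,T]\times\R^m:|x-\zeta_t|<3r\}.
\]
For $z=(t,x)\in D_\zeta$, define the envelopes
\[
U_\zeta(z)=\lim_{\eta\downarrow0}\ \sup_{E_\eta(z)}u,\qquad
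V_\zeta(z)=\lim_{\eta\downarrow0}\ \inf_{E_\eta(z)}v,
\]
where
\[
E_\eta(z)=\big\{(s,\omega)\in\Theta:\ |\pi(s,\omega)-z|<\eta,\
\|\omega-\zeta\|_s<3r+\eta\big\}.
\]
The set $E_\eta(z)$ is not empty: take $s>0$ close to $t$ and
$\omega_\tau=\zeta_\tau+(\tau/s)(x-\zeta_t)$. Thus $|U_\zeta|,|V_\zeta|\le C$. If
$|z'-z|<\eta/2$ then $E_{\eta/2}(z')\subset E_\eta(z)$, so $U_\zeta$ is u.s.c.\ and
$V_\zeta$ is l.s.c.

Write $\theta_n\xrightarrow{\zeta}z$ if $\pi(\theta_n)\to z$ and
$\limsup_n\|\omega^n-\zeta\|_{t_n}\le3r$. Every such sequence satisfies
$\limsup_nu(\theta_n)\le U_\zeta(z)$, and $u(\theta_n)\to U_\zeta(z)$ for at least
one of them. The symmetric statement holds for $V_\zeta$. By \eqref{metric} and
the triangle inequality through $(t_n,\zeta)$,
\begin{equation}\label{close}
\theta_n\xrightarrow{\zeta}(t,x)\quad\Longrightarrow\quad
d\big(\theta_n,(t,\zeta)\big)\le4r\ \text{ for large }n.
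\end{equation}
Finally, if $\zeta'=\zeta$ on $[0,t]$ and $t_n\to t$, then
$\|\zeta-\zeta'\|_{t_n}\to0$. Consequently,
\begin{equation}\label{past}
U_\zeta(t,x)\text{ and }V_\zeta(t,x)\text{ depend on $\zeta$ only through }\zeta|_{[0,t]}.
\end{equation}

\begin{proposition}\label{prop:env}
Let $\bar z=(\bar t,\bar x)\in D_\zeta$ with $\bar t<T$. Suppose that, as
$(s,y)\to0$ with $s\ge0$,
\begin{equation}\label{expansion}
U_\zeta(\bar t+s,\bar x+y)\le U_\zeta(\bar z)+\alpha s+\langle\beta,y\rangle
+\tfrac12\langle\gamma y,y\rangle+o(s+|y|^2).
\end{equation}
Then $-\alpha-G(\bar t,\zeta,\beta,\gamma)\le\lambda$. If instead $V_\zeta$
satisfies \eqref{expansion} with the inequality reversed, then
$-\alpha-G(\bar t,\zeta,\beta,\gamma)\ge-\lambda$.
\end{proposition}

\begin{proof}
The second assertion is the first one applied to $-v$ and
$-G(\theta,-\beta,-\gamma)$. For the first, since $G$ is continuous in $\gamma$, it
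suffices to prove the conclusion for $(\alpha+\eta,\beta,\gamma+\eta I)$ for every
$\eta>0$. We may therefore assume that \eqref{expansion} holds locally without
remainder. Let $\phi$ be the polynomial in $(t,x)=(\bar t+s,\bar x+y)$ on its
right-hand side. Choose $0<\e_0<1\wedge(T-\bar t)$ such that $D_\zeta$ contains all
points of $[0,T]\times\R^m$ within distance $2\e_0$ of $\bar z$, and
\[
U_\zeta\le\phi\quad\text{on}\quad S=\{z=(t,x):t\ge\bar t,\ |z-\bar z|\le\e_0\}.
\]

\step{1} Put $f=u-\phi\circ\pi$. Take $\theta_n\xrightarrow{\zeta}\bar z$ with
$u(\theta_n)\to U_\zeta(\bar z)$, so that $f(\theta_n)\to0$. For large $n$, the
graph added by any element of $K_{\e_0}(\theta_n)$ lies in $D_\zeta$. Hence
\begin{equation}\label{stay}
\|\omega'-\zeta\|_{t'}\le\max\{3r,\|\omega^n-\zeta\|_{t_n}\}
\quad\text{for all }\theta'\in K_{\e_0}(\theta_n).
\end{equation}
Fix $\e\in(0,\e_0]$. We claim that $f\le f(\theta_n)+\e^3$ on $K_\e(\theta_n)$ for
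all large $n$. Otherwise, along a subsequence, there are
$\theta_n'\in K_\e(\theta_n)$ with $f(\theta'_n)>f(\theta_n)+\e^3$ and with
$\pi(\theta'_n)$ converging to some $z\in S$. By \eqref{stay},
$\theta'_n\xrightarrow{\zeta}z$. So $U_\zeta(z)-\phi(z)\ge\e^3$, a contradiction.

\step{2} Apply Lemma~\ref{lem:var} with $\e=\e_j\downarrow0$ at points
$\theta_{n_j}$, where $n_j\to\infty$ fast enough for Step~1 to apply. We obtain
$\hat\theta_j\in K_{\e_j}(\theta_{n_j})$ with
$(64c\e_j,0,0)\in\Jsub f(\hat\theta_j)$. Write
$\pi(\hat\theta_j)=(\hat t_j,\hat x_j)$. Expanding $\phi$ at this point, we get
\[
\big(\alpha+64c\e_j,\ \beta+\gamma(\hat x_j-\bar x),\ \gamma\big)\in\Jsub u(\hat\theta_j).
\]
By \eqref{stay}, $\hat\theta_j\xrightarrow{\zeta}\bar z$. The subsolution property,
\eqref{close} and Assumption~\ref{ass:G}(ii) give, for large $j$,
\[
-\alpha-G(\bar t,\zeta,\beta,\gamma)\le\lambda+64c\e_j+\ell\,|\gamma(\hat x_j-\bar x)|.
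\]
It remains to let $j\to\infty$.
\end{proof}

We recall the Crandall--Ishii lemma. Let $Z$ be a compact subset of a Euclidean
space and $w\colon Z\to\R$. Let $J^+w(z)$ be the set of pairs $(\xi,X)$, with $X$
symmetric, such that
\[
w(z+y)\le w(z)+\langle\xi,y\rangle+\tfrac12\langle Xy,y\rangle+o(|y|^2)
\quad\text{as }y\to0,\ z+y\in Z.
\]
Let $\bar J^+w(z)$ be the set of limits of elements of $J^+w(z_n)$ with
$(z_n,w(z_n))\to(z,w(z))$, and let $\bar J^-w=-\bar J^+(-w)$.

\begin{theorem}[{\cite[Theorem~3.2]{CIL}}]\label{thm:CI}
Let $w$ be u.s.c.\ and $w'$ be l.s.c.\ on $Z$, and let $k>0$. If $(z,z')$ maximizes
$w(z)-w'(z')-\frac k2|z-z'|^2$ over $Z\times Z$, then there are $X\le X'$ with
$(k(z-z'),X)\in\bar J^+w(z)$ and $(k(z-z'),X')\in\bar J^-w'(z')$.
\end{theorem}

The next lemma is the usual maximum principle. The symbols $D$ and $D^2$ denote
derivatives in $x$.

\begin{lemma}\label{lem:max}
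Let $Z=[t_0,t_1]\times\{|x-x_0|\le r\}\subset D_\zeta$, and let $\psi$ be a smooth
function with
\begin{equation}\label{barrier}
-\partial_t\psi-\ell\big(|D\psi|+|D^2\psi|\big)>2\lambda\quad\text{on }Z.
\end{equation}
Then $U_\zeta-V_\zeta-\psi$ attains its maximum over $Z$ at a point where $t=t_1$
or $|x-x_0|=r$.
\end{lemma}

\begin{proof}
Let $(z_k,z_k')$ maximize $(U_\zeta-\psi)(z)-V_\zeta(z')-\frac k2|z-z'|^2$ over
$Z\times Z$. By boundedness $|z_k-z'_k|\to0$, so along a subsequence both points
tend to some $\hat z$. By semicontinuity, $\hat z$ maximizes
$U_\zeta-V_\zeta-\psi$. Suppose that $\hat z$ lies in
$Z'=[t_0,t_1)\times\{|x-x_0|<r\}$. This set is relatively open in $Z$, so it
contains $z_k$ and $z_k'$ for large $k$.

At any point of $Z'$, including those with $t=t_0$, a pair
$((\alpha,\beta),X)\in J^+U_\zeta$ gives \eqref{expansion} with $\gamma$ the spatial
block of $X$, because $s^2$ and $s|y|$ are $o(s)$. The inequality of
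Proposition~\ref{prop:env} extends to $\bar J^+U_\zeta$, since
$G(t,\zeta,\beta,\gamma)$ is continuous in $(t,\beta,\gamma)$. The same applies to
$\bar J^-V_\zeta$. Let $s_k,s_k'$ be the time components of $z_k,z_k'$.
Theorem~\ref{thm:CI} now provides $\alpha,\beta$ and $\gamma\le\gamma'$, depending
on $k$, such that
\begin{align*}
-\alpha-\partial_t\psi(z_k)
-G\big(s_k,\zeta,\beta+D\psi(z_k),\gamma+D^2\psi(z_k)\big)&\le\lambda,\\
-\alpha-G(s'_k,\zeta,\beta,\gamma')&\ge-\lambda .
\end{align*}
Subtracting and using Assumption~\ref{ass:G}, we find
\[
\big[-\partial_t\psi-\ell(|D\psi|+|D^2\psi|)\big](z_k)
\le2\lambda+\rho\big(d((s_k,\zeta),(s'_k,\zeta))\big).
\]
The last term tends to $0$ by \eqref{metric}. This contradicts \eqref{barrier} at
$\hat z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
For $t\in[0,T]$, let
\[
\Delta(t)=\sup\big\{(U_\zeta-V_\zeta)(t,x):\ \zeta\in\Omega,\ |x-\zeta_t|\le r\big\}
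\in[-2C,2C].
\]
The choice $\zeta=\omega$, $x=\omega_t$ shows that $(u-v)(t,\omega)\le\Delta(t)$.
By \eqref{close}, $\Delta(T)\le\mu(4r)$.

\step{1} Let $N=4C/r^4$. We show that, for $0\le t_0<t_1=t_0+h\le T$,
\begin{equation}\label{onestep}
\Delta(t_0)\le\Delta(t_1)+(2\lambda+r)h+64N\ell^2h^2 .
\end{equation}
Take $\zeta$ and $x_0$ with $|x_0-\zeta_{t_0}|\le r$. By \eqref{past}, we can alter
$\zeta$ after $t_0$ without changing $(U_\zeta-V_\zeta)(t_0,x_0)$. We make it affine
on $[t_0,t_1]$, and equal to $x_0$ from $t_1$ on. The cylinder
$Z=[t_0,t_1]\times\{|x-x_0|\le r\}$ is then contained in $D_\zeta$. With
$y=x-x_0$, put
\[
w(t,x)=|y|^2+8\ell(t_1-t),\qquad\psi(t,x)=Nw(t,x)^2+(2\lambda+r)(t_1-t).
\]
On $Z$ we have $|y|\le1$ and $|y|^2\le w$, so
\[
-\partial_t(w^2)=16\ell w,\qquad
|D(w^2)|+|D^2(w^2)|=|4wy|+|4wI+8yy^{\top}|\le16w .
\]
Thus \eqref{barrier} holds.

On the top of $Z$, where $t=t_1$, we have $|x-\zeta_{t_1}|\le r$ and $\psi\ge0$, so
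$U_\zeta-V_\zeta-\psi\le\Delta(t_1)$. On the side, where $|y|=r$, we have
$\psi\ge Nr^4=4C$, so $U_\zeta-V_\zeta-\psi\le-2C\le\Delta(t_1)$. By
Lemma~\ref{lem:max},
\[
(U_\zeta-V_\zeta)(t_0,x_0)\le\Delta(t_1)+\psi(t_0,x_0)
=\Delta(t_1)+(2\lambda+r)h+64N\ell^2h^2 .
\]
Taking the supremum over $\zeta$ and $x_0$ proves \eqref{onestep}.

\step{2} Sum \eqref{onestep} over a uniform partition of $[t,T]$ and let its mesh
tend to $0$, with $r$ fixed. The terms in $h^2$ disappear, and we obtain
\[
(u-v)(t,\omega)\le\Delta(t)\le\mu(4r)+\big(2\rho(4r)+r\big)(T-t).
\]
Letting $r\downarrow0$ gives $u\le v$.
\end{proof}

\begin{remark}
The probability measures entered only in Step~3 of Lemma~\ref{lem:var}, through
\eqref{doob}. That estimate also holds for the measures and the non-randomized
stopping times of \cite{RTZ}, and with the localization used there one takes
$\delta=\e/4$ in Step~3. So Theorem~\ref{thm:main} is valid for that definition as
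well. For $G$ independent of the value of $u$, it gives
\cite[Theorem~4.2]{RTZ} together with its analogue for $d_\infty$.
\end{remark}

\appendix
\section{Appendix}

We justify the comment on stability made in the Introduction. Theorem~4.5 of
\cite{RR} asserts that the upper relaxed limit
$u(\theta)=\limsup_{n\to\infty,\,d(\theta',\theta)\to0}u_n(\theta')$ of
subsolutions, uniformly bounded from above, is a subsolution. There $d$ is any
$d_\infty$-continuous pseudo-metric that separates stopped paths. The proof also
uses that concatenation is $d$-continuous, and the statement fails without a
hypothesis of this kind.

Let $m=1$, $G=0$ and $0<t_0<T$, and set
\[
F(t,\omega)=(t-t_0)^+\|\omega\|_{t_0},\qquad
d(\theta,\theta')=\dback_1(\theta,\theta')+|F(\theta)-F(\theta')| .
\]
Let $\omega^n$ be a tent function of height $1$ supported on $[0,t_0/n]$, and let
$u_n$ be the indicator of the closed set
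$\{t\ge t_0,\ \omega=\omega^n\text{ on }[0,t_0]\}$. Since $u_n$ does not decrease
when a path is extended, testing with $\B=0$ and $\T=T$ shows that all its subjets
have $\alpha\ge0$. So $u_n$ is a subsolution.

We have $u(t_0,0)=1$. On the other hand, $u(t,\omega)=0$ if $t>t_0$ and
$\|\omega\|_{t_0}=0$, because $F$ vanishes at such a point while
$F(\theta')=t'-t_0$ wherever $u_n(\theta')=1$. For $\delta\le1\wedge(T-t_0)$ it
follows that $u^{(t_0,0)}(\sigma_\delta,\B)+\sigma_\delta\le1$. Hence
$(-1,0,0)\in\Jsub u(t_0,0)$, and $u$ is not a subsolution.

\begin{thebibliography}{99}

\bibitem{BP} J.~M. Borwein and D.~Preiss.
A smooth variational principle with applications to subdifferentiability and to
differentiability of convex functions.
\emph{Trans. Amer. Math. Soc.} 303 (1987), 517--527.

\bibitem{CGRR} A.~Cosso, F.~Gozzi, M.~Rosestolato and F.~Russo.
Path-dependent Hamilton--Jacobi--Bellman equation: uniqueness of Crandall--Lions
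viscosity solutions. arXiv:2107.05959.

\bibitem{CR} A.~Cosso and F.~Russo.
Crandall--Lions viscosity solutions for path-dependent PDEs: the case of heat
equation. arXiv:1911.13095.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions.
User's guide to viscosity solutions of second order partial differential equations.
\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{Dupire} B.~Dupire.
Functional It\^o calculus. Preprint, 2009.

\bibitem{EKTZ} I.~Ekren, C.~Keller, N.~Touzi and J.~Zhang.
On viscosity solutions of path dependent PDEs.
\emph{Ann. Probab.} 42 (2014), 204--236.

\bibitem{ETZ} I.~Ekren, N.~Touzi and J.~Zhang.
Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Part~II.
\emph{Ann. Probab.} 44 (2016). arXiv:1210.0007.

\bibitem{Lions} P.-L. Lions.
Viscosity solutions of fully nonlinear second-order equations and optimal
stochastic control in infinite dimensions.~III.
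\emph{J. Funct. Anal.} 86 (1989), 1--18.

\bibitem{Peng} S.~Peng.
Note on viscosity solution of path-dependent PDE and $G$-martingales.
arXiv:1106.1144.

\bibitem{RR} Z.~Ren and M.~Rosestolato.
Viscosity solutions of path-dependent PDEs with randomized time.
arXiv:1806.07654. All references are to the version of June 2018.

\bibitem{RTZ} Z.~Ren, N.~Touzi and J.~Zhang.
Comparison of viscosity solutions of fully nonlinear degenerate parabolic
path-dependent PDEs.
\emph{SIAM J. Math. Anal.} 49 (2017). Numbering as in arXiv:1511.05910.

\bibitem{TZ} S.~Tang and J.~Zhou.
Viscosity solutions of second order path-dependent partial differential equations
and applications. arXiv:2405.06309.

\bibitem{Zhou} J.~Zhou.
Viscosity solutions to second order path-dependent Hamilton--Jacobi--Bellman
equations and applications.
\emph{Ann. Appl. Probab.} 33 (2023), 5564--5612.

\end{thebibliography}

\end{document}
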